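\documentclass{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\TV}{\textnormal{\tiny TV}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Optimal constants for the mixing time of birth and death chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The total variation mixing time of a birth and death chain is known to be comparable with $t$, the larger of the expected passage times from the two endpoints to a median. We determine the best constants in this comparison, on both sides and at every precision $\epsilon\in(0,1)$. For instance, if $\epsilon\le 1/5$, the continuous time mixing time lies between $t\min\{1,\frac12\log\frac1{2\epsilon}\}$ and $t\log\frac1\epsilon$. The same constants are asymptotically optimal for lazy chains.
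\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

Let $K$ be the transition matrix of an irreducible birth and death chain on $\Omega=\{0,1,...,n\}$, $n\ge1$, with birth rates $p_i=K(i,i+1)$, death rates $q_i=K(i,i-1)$ and stationary distribution $\pi$. We consider the semigroup $H_s=e^{-s(I-K)}$ and, for $\delta\in(0,1)$, the lazy chain $K_\delta=\delta I+(1-\delta)K$. The total variation distance and the mixing time of the semigroup are
\[
 d^{(c)}_{\TV}(s)=\max_{x\in\Omega}\|H_s(x,\cdot)-\pi\|_{\TV},\quad
 T^{(c)}_{\TV}(\epsilon)=\inf\{s\ge0\,|\,d^{(c)}_{\TV}(s)\le\epsilon\}.
\]
The same quantities for the powers of $K_\delta$ are written $d^{(\delta)}_{\TV}$ and $T^{(\delta)}_{\TV}$.

Let $m$ be a median of $\pi$, meaning that $\pi([0,m])\ge1/2$ and $\pi([m,n])\ge1/2$, and set
\begin{equation}\label{eq-t}
 t=\max\left\{\sum_{k=0}^{m-1}\frac{\pi([0,k])}{\pi(k)p_k},\ \sum_{k=m+1}^n\frac{\pi([k,n])}{\pi(k)q_k}\right\}.
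\end{equation}
The two sums are the expected passage times to $m$ from $0$ and from $n$. Chen and Saloff-Coste \cite[Theorem 1.1]{CS13} proved that
\begin{equation}\label{eq-CS}
 T^{(c)}_{\TV}(1/10)\ge\frac t6,\qquad T^{(c)}_{\TV}(\epsilon)\le\frac{18t}{\epsilon^2},\quad\forall\epsilon\in(0,1),
\end{equation}
together with similar bounds for $\delta$-lazy chains with $\delta\ge1/2$. Our main result gives the optimal form of (\ref{eq-CS}) for every $\epsilon$.

To state it, let $\xi,\xi_1,\xi_2,...$ be independent exponential random variables with mean $1$. For $a\in(0,1]$ and $k=\lfloor1/a\rfloor$, set $S_a=a(\xi_1+\cdots+\xi_k)+(1-ka)\xi_{k+1}$ and define
\begin{equation}\label{eq-U}
 U(s)=\max\left\{e^{-s},\ \frac12\sup_{0<a\le1}\PP(S_a+\xi/2>s)\right\},\quad s\ge1.
\end{equation}

\begin{thm}\label{t-main}
For every irreducible birth and death chain and every $\epsilon\in(0,1)$,
\[
 c(\epsilon)\,t\le T^{(c)}_{\TV}(\epsilon)\le C(\epsilon)\,t,
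\]
where
\[
 c(\epsilon)=\begin{cases}\min\{1,\frac12\log\frac1{2\epsilon}\}&\text{for }\epsilon<1/2,\\0&\text{for }\epsilon\ge1/2,\end{cases}
\]
and
\[
 C(\epsilon)=\begin{cases}\log(1/\epsilon)&\text{for }\epsilon\le1/5,\\
 \inf\{s\ge1\,|\,U(s)\le\epsilon\}&\text{for }1/5<\epsilon<1/2,\\
 1&\text{for }\epsilon\ge1/2.\end{cases}
\]
Both constants are best possible for each $\epsilon\in(0,1)$.
\end{thm}

In the middle range, $C(\epsilon)$ lies between $1$ and $\log5$ and is given by a supremum over one real parameter, for which we have no closed form. This range cannot be absorbed into the first one: Remark \ref{r-quarter} shows that $C(1/4)>\log4$. Theorem \ref{t-main} is derived from the following theorem, which identifies the upper and lower envelopes of all the rescaled total variation curves.

\begin{thm}\label{t-profile}
Taking the supremum and the infimum over all irreducible birth and death chains, one has, for $s\ge0$,
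\[
 \sup d^{(c)}_{\TV}(st)=\begin{cases}1&\text{for }s<1,\\U(s)&\text{for }s\ge1,\end{cases}\qquad
 \inf d^{(c)}_{\TV}(st)=\begin{cases}\frac12e^{-2s}&\text{for }s\le1,\\0&\text{for }s>1.\end{cases}
\]
Moreover, $U(s)=e^{-s}$ for $s\ge\log5$.
\end{thm}

In discrete time our result is asymptotic. It applies to every holding parameter and sharpens the first assertion of \cite[Theorem 1.3]{CS13}.

\begin{thm}\label{t-lazy}
Consider a family $(K_j)_{j=1}^\infty$ of irreducible birth and death chains. Let $t_j$ be the constant \textnormal{(\ref{eq-t})} for $K_j$ and assume that $t_j\ra\infty$, which is automatic if the number of states tends to infinity. Then, for $\epsilon,\delta\in(0,1)$,
\[
 c(\epsilon)\le\liminf_{j\ra\infty}\frac{(1-\delta)T^{(\delta)}_{j,\TV}(\epsilon)}{t_j}
 \le\limsup_{j\ra\infty}\frac{(1-\delta)T^{(\delta)}_{j,\TV}(\epsilon)}{t_j}\le C(\epsilon),
\]
and neither constant can be improved.
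\end{thm}

The link between $t$ and mixing goes back to Ding, Lubetzky and Peres \cite{DLP10}, whose work follows that of Diaconis and Saloff-Coste \cite{DS06} on separation. When there is a cutoff, the mixing time is asymptotic to $t$; see \cite{DLP10} and, for the window, \cite{CS15}. For arbitrary birth and death chains, the upper bound in (\ref{eq-CS}) was lowered to $2(1+\sqrt{(1-\epsilon)/\epsilon})t$ in \cite{CS13b}, as recorded in \cite[Remark 3.1]{CS13}, and submultiplicativity gives the order $t\log(1/\epsilon)$ with a larger constant. For general reversible chains, Peres and Sousi \cite{PS15} and Oliveira \cite{O12} compare the mixing time with hitting times of large sets, and Basu, Hermon and Peres \cite{BHP17} determine it from such hitting times up to a factor independent of $\epsilon$. To our knowledge, the optimal constants were not known. At $\epsilon=1/10$, the bounds of \cite{CS13,CS13b} place $T^{(c)}_{\TV}(\epsilon)/t$ in $[1/6,8]$, while the smallest valid interval is $[\frac12\log5,\log10]\approx[0.805,2.303]$.

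Our upper bound does not use a coupling. We compare the chain, through Laplace transforms, with chains that move deterministically in space towards the median and then jump between two states. This reduces the problem to the tails of sums of exponential random variables, where we rely on a theorem of Abbe, Huang and Telatar \cite{AHT13} and borrow part of their argument.

Section \ref{s-back} collects notation and classical facts. Section \ref{s-bounds} contains the upper and lower bounds. The extremal chains are described in Section \ref{s-ex}, where the proofs of Theorems \ref{t-main}--\ref{t-lazy} are completed. The function $U$ is studied in the appendix.

\section{Background}\label{s-back}

\subsection{Exponential sums and Laplace transforms}

An \emph{exponential sum} is a random variable distributed as $X=a_1\xi_1+\cdots+a_N\xi_N$, with $N\ge0$ and positive \emph{weights} $a_i$. Whenever random variables are added, they are taken to be independent, and $\xi,\xi',\xi''$ denote fresh exponential variables with mean $1$. We write $\widehat X(\lambda)=\EE e^{-\lambda X}$ and let $f_X$ be the density of $X$. Taking Laplace transforms, one checks that, for $N\ge1$ and $s>0$,
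\begin{equation}\label{eq-id}
\begin{gathered}
 f_X(s)=f_{X+a\xi}(s)+af'_{X+a\xi}(s),\qquad\frac{\partial}{\partial a_i}\PP(X>s)=f_{X+a_i\xi}(s),\\
 sf_X(s)=\sum_{i=1}^Na_if_{X+a_i\xi}(s).
\end{gathered}
\end{equation}

We use three standard facts on log-concavity; see e.g.\ \cite{BP75}. A convolution of log-concave densities is log-concave. A log-concave density has a log-concave tail function. If a log-concave density is supported on $[0,\infty)$, its second moment is at most twice the square of its mean. In particular, the density and the tail of an exponential sum are log-concave.

A rational function $F$ that is bounded at infinity and has all its poles in $(-\infty,0)$ is the Laplace transform of a finite signed measure on $[0,\infty)$. For $s\in\mathbb R$, let $\cT_sF$ be the mass that this measure gives to $(s,\infty)$. Thus $\cT_s$ is linear and $\cT_s\widehat X=\PP(X>s)$. For $s>0$, $\cT_sF$ is minus the sum of the residues of $e^{\lambda s}F(\lambda)/\lambda$ at the poles of $F$. Writing this as a contour integral shows that $\cT_s$ commutes with differentiation in a parameter, as long as the poles stay in a compact subset of $(-\infty,0)$.

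Let $\cM$ be the class of finite sums
\[
 \sum_j\frac{\beta_j}{1+a_j\lambda},\qquad\beta_j\ge0,\quad0\le a_j\le1.
\]
Finally, for an exponential sum $X$, set
\[
 J_{X,s}(u)=(1-u)\PP(X+u\xi>s),\quad0\le u\le1.
\]

\subsection{Birth and death chains}

Multiplying all rates by a constant divides $t$ and $T^{(c)}_{\TV}(\epsilon)$ by that constant. In continuous time we therefore allow arbitrary positive rates $p_i,q_i$. Let $L$ be the generator, $(X_s)_{s\ge0}$ the process and $\tau_i$ the first passage time to $i$. We abbreviate
\[
 h_s(x,y)=\frac{H_s(x,y)}{\pi(y)},\quad d(x,s)=\|H_s(x,\cdot)-\pi\|_{\TV},\quad d(s)=d^{(c)}_{\TV}(s).
\]
By reversibility, $h_s$ is symmetric.

\begin{lem}\label{l-mono}
The operator $H_s$ preserves nondecreasing, nonincreasing and unimodal functions. Consequently, $h_s(0,\cdot)$ is nonincreasing, $h_s(x,\cdot)$ is unimodal, and $H_s(0,[v,n])$ and $H_s(n,[0,v])$ are nondecreasing in $s$.
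\end{lem}

\begin{proof}
This is well known; cf.\ \cite{DLP10}. By a limiting argument, it suffices to consider $P=I+\theta L$, with $\theta>0$ so small that the off-diagonal entries are at most $1/3$. If $D_i$ and $D_i'$ are the increments of $\varphi$ and $P\varphi$ between $i-1$ and $i$, then
\[
 D_i'=\theta q_{i-1}D_{i-1}+(1-\theta p_{i-1}-\theta q_i)D_i+\theta p_iD_{i+1}.
\]
Hence monotone functions are preserved. Suppose that $D_i\ge0$ for $i\le k$ and $D_i\le0$ for $i>k$, where $0<k<n$. Then $D_i'\ge0$ for $i<k$, $D_i'\le0$ for $i>k+1$ and $D'_{k+1}\le(D_k+D_{k+1})/3\le D'_k$. So $P\varphi$ is unimodal. The consequences follow from $h_s(x,\cdot)=H_s\mathbf 1_{\{x\}}/\pi(x)$ and the semigroup property.
\end{proof}

Fix a state $m$ and let $\tau$ have the law of $\tau_m$ under $\PP_0$. By the theorem of Karlin and McGregor \cite{KM59} (see also \cite{K79}), $\tau$ is an exponential sum whose weights are the reciprocals of the eigenvalues of the submatrix of $-L$ indexed by $[0,m-1]$. The analogous statement holds under $\PP_n$. For $B\subset\Omega$, define the following functions of $\lambda$:
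\[
 R(x,B)=\lambda\int_0^\infty e^{-\lambda y}H_y(x,B)\,dy,\qquad\Phi_B=\sum_{z\in B}\pi(z)\EE_ze^{-\lambda\tau_m}.
\]
Note that $\cT_sR(x,B)=\pi(B)-H_s(x,B)$ for $s\ge0$.

\begin{lem}\label{l-res}
One has $R(m,B)=\Phi_B/\Phi_\Omega$ for all $B$, and $R(0,B)=\widehat\tau\,\Phi_B/\Phi_\Omega$ for $B\subset[m,n]$. If $\EE_0\tau_m\le1$ and $\EE_n\tau_m\le1$, then $\Phi_{[0,m]}$ and $\Phi_{[m+1,n]}$ belong to $\cM$ and the spectral gap is at least $1$.
\end{lem}

\begin{proof}
By reversibility and the strong Markov property, $R(m,z)=\pi(z)R(z,m)/\pi(m)$ is proportional to $\pi(z)\EE_ze^{-\lambda\tau_m}$. Since $R(m,\Omega)=1$, the first formula follows, and the strong Markov property gives the second.

Let $(\varphi_j)$ be an orthonormal basis of $\ell^2([m+1,n],\pi)$ consisting of eigenvectors of the submatrix of $-L$ indexed by $[m+1,n]$, with eigenvalues $1/a_j$. Then, for $z>m$,
\begin{equation}\label{eq-spec}
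 \EE_ze^{-\lambda\tau_m}=\sum_j\frac{\varphi_j(z)\pi(\varphi_j)}{1+a_j\lambda},\qquad
 \Phi_{[m+1,n]}=\sum_j\frac{\pi(\varphi_j)^2}{1+a_j\lambda}.
\end{equation}
Since $\sum_ja_j=\EE_n\tau_m\le1$, the last function is in $\cM$. The same argument applies to $[0,m-1]$, and $\Phi_{\{m\}}$ is constant. Finally, the matrix obtained from $-L$ by deleting row and column $m$ has all its eigenvalues in $[1,\infty)$, so the spectral gap is at least $1$ by interlacing.
\end{proof}

We will also describe a chain by positive masses $\mu_0,...,\mu_n$, proportional to $\pi$, and resistances $\rho_i=1/(\mu_{i-1}p_{i-1})=1/(\mu_iq_i)$, $1\le i\le n$. Any positive masses and resistances define a chain, and
\begin{equation}\label{eq-mean}
 \EE_0\tau_m=\sum_{i=1}^m\rho_i\mu([0,i-1]),\qquad\EE_n\tau_m=\sum_{i=m+1}^n\rho_i\mu([i,n]).
\end{equation}

\begin{lem}\label{l-rec}
Starting from $\psi_n\ne0$ and $\chi_n=\mu_n\psi_n$, define
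\begin{equation}\label{eq-rec}
 \psi_{i-1}=\psi_i+\lambda\rho_i\chi_i,\quad\chi_{i-1}=\chi_i+\mu_{i-1}\psi_{i-1},\quad1\le i\le n.
\end{equation}
Then $R(0,[v,n])=\chi_v/\chi_0$ and $\chi_0=\psi_n\,\mu(\Omega)\prod_{i=1}^n(1+z_i\lambda)$, where $1/z_1<\cdots<1/z_n$ are the nonzero eigenvalues of $-L$.
\end{lem}

\begin{proof}
The recursion says that $\chi_i=\sum_{z\ge i}\mu_z\psi_z$ and that $L\psi=\lambda\psi$ on $[1,n]$. Hence $\psi_z$ is proportional to $\EE_ze^{-\lambda\tau_0}$, and the first claim is Lemma \ref{l-res} with $m=0$. The equation $L\psi=\lambda\psi$ also holds at $0$ exactly when $\lambda\chi_0=0$. So the polynomial $\chi_0/\psi_n$, which has degree $n$ and equals $\mu(\Omega)$ at $\lambda=0$, vanishes at the $n$ distinct points $-1/z_i$.
\end{proof}

\section{Bounds for the mixing time}\label{s-bounds}

The first subsection proves a comparison lemma for ratios of functions in $\cM$. The second uses it to bound the distance from an endpoint, and the third passes to arbitrary initial states. The lower bound and the lazy chains are treated in the last two subsections.

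\subsection{A comparison lemma}

\begin{lem}\label{l-shape}
Let $X$ be an exponential sum, $s>0$ and $J=J_{X,s}$. There is $u^*\in[0,1)$ such that $J'\ge0$ on $(0,u^*)$, while $J'$ is nonpositive and nonincreasing on $(u^*,1)$.
\end{lem}

\begin{proof}
Put $\theta=1/u-1$ and $I_k=\int_0^\infty y^ke^{-(1+\theta)y}\PP(X>s-y)\,dy$. Then $J=\theta I_0$ and $d\theta/du=-(1+\theta)^2$, so that
\begin{align*}
 J'&=-(1+\theta)^2(I_0-\theta I_1),\\
 J''&=(1+\theta)^3\big[2(I_0-\theta I_1)-2(1+\theta)I_1+\theta(1+\theta)I_2\big].
\end{align*}
The function $y\mapsto\PP(X>s-y)$ is log-concave and nondecreasing. The first property gives $I_0I_2\le2I_1^2$ and the second gives $I_0\le(1+\theta)I_1$. The bracket above is therefore at most
\[
 \frac2{I_0}\,(I_0-\theta I_1)\big(I_0-(1+\theta)I_1\big),
\]
and this is nonpositive wherever $J'\le0$. Thus, once $J'$ is negative, it remains negative and is nonincreasing. Take $u^*=\inf\{u\,|\,J'(u)<0\}$, which is less than $1$ because $J(1)=0<J(1/2)$.
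\end{proof}

\begin{lem}\label{l-ratio}
Let $F,G\in\cM$ with $F+G\ne0$ and set $b=F(0)/(F(0)+G(0))$. For every exponential sum $X$ and $s>0$,
\[
 \cT_s\left(\widehat X\,\frac F{F+G}\right)\le\max_{1-b\le u\le1}J_{X,s}(u).
\]
\end{lem}

\begin{proof}
We first show that $1/((1+\lambda)(F+G))\in\cM$. Write $F+G=\sum_j\beta_j/(1+a_j\lambda)$ and $z=-1/\lambda$. Then $(1+\lambda)(F+G)=P(z)/z$, where
\[
 P(z)=z(z-1)\sum_j\frac{\beta_j}{z-a_j}=\sum_j\beta_j\left(z+a_j-1-\frac{a_j(1-a_j)}{z-a_j}\right).
\]
The second expression shows that the zeros $u_i$ of $P$ are real, that $P'(u_i)>0$ and that $1/P$ vanishes at infinity. The first shows that $u_i\in[0,1]$. Hence
\[
 \frac z{P(z)}=\sum_i\frac1{P'(u_i)}\,\frac z{z-u_i}=\sum_i\frac1{P'(u_i)}\,\frac1{1+u_i\lambda},
\]
as claimed.

Next, $(1+a\lambda)^{-1}(1+a'\lambda)^{-1}$ is the average of $(1+u\lambda)^{-2}$ over $u$ between $a$ and $a'$. So there are positive measures $\nu_F,\nu_G$ on $[0,1]$, each a finite combination of uniform laws on intervals or points, such that
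\[
 \frac F{(1+\lambda)(F+G)}=\int\frac{\nu_F(du)}{(1+u\lambda)^2},\qquad
 \frac G{(1+\lambda)(F+G)}=\int\frac{\nu_G(du)}{(1+u\lambda)^2}.
\]
The left sides add up to $(1+\lambda)^{-1}=\int_0^1(1+u\lambda)^{-2}du$. Comparing moments, we see that $\nu_F+\nu_G$ is Lebesgue measure. Therefore $\nu_F$ has a density $\omega$, which is a step function with $0\le\omega\le1$, and
\[
 \frac F{F+G}=-\int_0^1\omega(u)\,\frac\partial{\partial u}\left(\frac{1-u}{1+u\lambda}\right)du.
\]
Setting $\lambda=0$ gives $\int_0^1\omega=b$.

The last integral is a finite linear combination of functions $(1-u)/(1+u\lambda)$. Multiplying by $\widehat X$ and applying $\cT_s$, we get, with $J=J_{X,s}$,
\[
 \cT_s\left(\widehat X\,\frac F{F+G}\right)=\int_0^1\omega\cdot(-J')\le\int_{1-b}^1(-J')_+=J(\max\{u^*,1-b\}).
\]
The inequality holds because $(-J')_+$ is nondecreasing by Lemma \ref{l-shape}, $0\le\omega\le1$ and $\int_0^1\omega=b$.
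\end{proof}

\subsection{An upper bound from an endpoint}

The main result of this subsection is the following.

\begin{thm}\label{t-end}
Suppose that the state $m$ satisfies
\begin{equation}\label{eq-hyp}
 \EE_0\tau_m\le1,\quad\EE_n\tau_m\le1,\quad\pi([m+1,n])\le1/2.
\end{equation}
Let $s>0$ and $J^*=\max_{1/2\le u\le1}J_{\tau,s}(u)$. Then $d(0,s)\le\max\{\PP(\tau>s),J^*\}$.
\end{thm}

Since $h_s(0,\cdot)$ is nonincreasing, $d(0,s)=\max_{1\le v\le n}w_v$, where
\[
 w_v=\pi([v,n])-H_s(0,[v,n])=\cT_sR(0,[v,n]).
\]
Theorem \ref{t-end} thus follows from the next three lemmas, in all of which (\ref{eq-hyp}) is assumed.

\begin{lem}\label{l-last}
If $m<n$, then $w_n\le J^*$.
\end{lem}

\begin{proof}
Use the notation of (\ref{eq-spec}), with $1\ge a_1>a_2>\cdots$. Let $\beta=\pi(\varphi_1)^2$ and let $\Delta$ be the exponential sum with weights $a_2,a_3,...$, so that $\EE_ne^{-\lambda\tau_m}=\widehat\Delta/(1+a_1\lambda)$. Comparing the residues at $-1/a_1$ with (\ref{eq-spec}), we find
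\[
 \kappa:=\varphi_1(n)\pi(\varphi_1)=\prod_{j\ge2}(1-a_j/a_1)^{-1}\ge\prod_{j\ge2}(1-a_j)^{-1}\ge1.
\]
We also have $\sum_j\varphi_j(n)\pi(\varphi_j)=1$, $\sum_j\varphi_j(n)^2=1/\pi(n)$ and $\sum_j\pi(\varphi_j)^2\le1/2$. Hence $\beta\le1/2$ and, by the Cauchy--Schwarz inequality for the terms with $j\ge2$,
\begin{equation}\label{eq-cs}
 \kappa^2\le\frac\beta{\pi(n)},\qquad(\kappa-1)^2\le\left(\frac1{\pi(n)}-\frac{\kappa^2}\beta\right)\left(\frac12-\beta\right).
\end{equation}

Set $F=\beta/(1+a_1\lambda)$ and $G=\Phi_\Omega-F\in\cM$. By Lemma \ref{l-res},
\[
 R(0,n)=\frac{\pi(n)}\beta\,\widehat\tau\,\widehat\Delta\,\frac F{F+G}.
\]
Lemma \ref{l-ratio} then provides $b\in(0,\beta]$ such that
\begin{equation}\label{eq-wn}
 w_n\le\frac{\pi(n)}\beta\,b\,\PP(\tau+\Delta+(1-b)\xi>s).
\end{equation}

To remove $\Delta$, take $y\in(0,b]$ with $\kappa y<1$ and put $u=1-y\ge1/2$. For every real $r$,
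\[
 \PP(\Delta+(1-b)\xi>r)\le\PP(\Delta+u\xi>r)\le\EE e^{\Delta/u}\;\PP(u\xi>r).
\]
Since $u\le1$, one has $(1-a/u)(1-a'/u)\ge1-[1-(1-a)(1-a')]/u$ for $a,a'\ge0$. Each $a_j$ with $j\ge2$ is at most $1-1/\kappa<u$, so induction gives $\prod_{j\ge2}(1-a_j/u)\ge1-(1-1/\kappa)/u$. In other words, $\EE e^{\Delta/u}\le\kappa(1-y)/(1-\kappa y)$. By (\ref{eq-wn}),
\[
 w_n\le\frac{\pi(n)}\beta\,A(y)\,J^*,\quad\text{where}\quad A(y)=\frac by\cdot\frac{\kappa(1-y)}{1-\kappa y}.
\]
It remains to choose $y$ with $A(y)\le\beta/\pi(n)$.

If $b(\kappa+1)\le1$, take $y=b$. The inequality $A(b)\le\kappa^2$ is equivalent to $(\kappa-1)(1-b(\kappa+1))\ge0$, and we conclude by (\ref{eq-cs}).

If $b(\kappa+1)>1$, then $\kappa>(1-b)/b\ge2(1-b)\ge1$, and (\ref{eq-cs}) forces $\beta<1/2$. Take $y=b/\kappa$. The inequality $\kappa\ge2(1-b)$ is equivalent to $\kappa/(1-b)\le(\kappa-1)/(1/2-b)$. Using it and (\ref{eq-cs}), we obtain
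\[
 A(y)=\kappa^2+\frac{b\kappa(\kappa-1)}{1-b}\le\kappa^2+\frac{\beta(\kappa-1)^2}{1/2-\beta}\le\frac\beta{\pi(n)}.\qedhere
\]
\end{proof}

\begin{lem}\label{l-right}
If $m<v\le n$, then $w_v\le J^*$.
\end{lem}

\begin{proof}
We use induction on $n-v$, over all chains satisfying (\ref{eq-hyp}). The case $v=n$ is Lemma \ref{l-last}, so let $v<n$. We will deform the last two states until one of them disappears, without decreasing $w_v$.

Put $\theta=\rho_n\mu_n$. For $x,y>0$ with $x+y\le\mu_{n-1}+\mu_n$, replace $(\mu_{n-1},\mu_n,\rho_n)$ by $(x,y,\theta/y)$ and keep the other masses and resistances. The law of $\tau$ does not change and, by (\ref{eq-mean}), condition (\ref{eq-hyp}) still holds. In Lemma \ref{l-rec}, normalize $\psi_{n-1}=1$. Then
\[
 \psi_n=\frac1{1+\theta\lambda},\qquad\chi_{n-1}=Z:=x+\frac y{1+\theta\lambda},
\]
and $F=\chi_v/\chi_0$ depends on $(x,y)$ only through $Z$. This formula defines $F$ on the closed triangle $x,y\ge0$, $x+y\le\mu_{n-1}+\mu_n$. Let $w(x,y)=\cT_sF$.

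When $xy=0$, the function $F$ comes from a shorter chain. If $y=0<x$, this chain ends at $n-1$, which has mass $x$. If $x=0<y$, it ends at $n-1$, which has mass $y$ and is joined to $n-2$ by the resistance $\rho_{n-1}+\theta/y$. If $x=y=0$, it ends at $n-2$, except that $F=0$ when $v=n-1$. All these chains satisfy (\ref{eq-hyp}) with the same $\tau$. By induction, $w\le J^*$ when $xy=0$.

By Lemma \ref{l-mono}, $F$ is the Laplace transform of a positive measure, and this measure has no atom at $s$. The continuity theorem for Laplace transforms shows that $w$ is continuous on the closed triangle. It is thus enough to prove that $w$ cannot attain its maximum at a point with $x,y>0$.

Each step of (\ref{eq-rec}) is linear with determinant $1$. With a dot denoting $\partial/\partial Z$, it follows that $\dot\chi_v\psi_{v-1}-\chi_v\dot\psi_{v-1}=1$. Also, $\chi_0=A\chi_v+D\psi_{v-1}$ for some polynomials $A,D$ in $\lambda$ that do not depend on $Z$. Hence
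\[
 \dot F=D/\chi_0^2.
\]
The polynomial $D$ is the value of $\chi_0$ when $\chi_v=0$ and $\psi_{v-1}=1$. We may therefore apply Lemma \ref{l-rec} both to the deformed chain and to the chain on $[0,v-1]$ with the same masses and resistances. Let $1/z_1<\cdots<1/z_n$ and $1/b_1<\cdots<1/b_{v-1}$ be their respective nonzero eigenvalues. For some constant $\kappa>0$, we get
\[
 \partial_xF=\kappa(1+\theta\lambda)^2\,\widehat g,\quad\partial_yF=\kappa(1+\theta\lambda)\,\widehat g,\quad
 \widehat g=\frac{\prod_{i=1}^{v-1}(1+b_i\lambda)}{\prod_{i=1}^n(1+z_i\lambda)^2}.
\]

Extending a function on $[0,v-1]$ by its value at $v-1$ preserves its Dirichlet form and does not decrease its $\ell^2(\mu)$ norm. By the min-max principle, $b_i\le z_i$. For $0\le b\le z$, the function $(1+b\lambda)/(1+z\lambda)^2$ is the Laplace transform of the log-concave density $z^{-2}(b+(1-b/z)r)e^{-r/z}$, $r>0$. So $\widehat g$ is the Laplace transform of a log-concave density $g$, which is positive and analytic on $(0,\infty)$. Since $\widehat g=O(\lambda^{-4})$ at infinity, $g(0)=g'(0)=0$. Applying $\cT_s$ yields
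\[
 \partial_yw=\kappa\left(\int_s^\infty g-\theta g(s)\right),\qquad
 \partial_xw-\partial_yw=-\kappa\theta\,\big(g(s)+\theta g'(s)\big).
\]

From a point with $x,y>0$, one can move in the directions $\pm(1,-1)$ and $(0,-1)$ without leaving the triangle. At a maximum, we would thus have $g'(s)/g(s)=-1/\theta$ and $\int_s^\infty g\ge\theta g(s)$. By log-concavity, the first relation gives $g(r)\le g(s)e^{-(r-s)/\theta}$. The second then forces equality for all $r\ge s$ and hence, by analyticity, for all $r>0$. This contradicts $g(0)=0$.
\end{proof}

\begin{lem}\label{l-left}
If $1\le v\le m$, then $w_v\le\max\{\PP(\tau>s),J^*\}$.
\end{lem}

\begin{proof}
Let $B=[0,v-1]$, $F=\Phi_{[m+1,n]}$ and $G=\Phi_{[0,m]}$. Let $H'_s$ and $\pi'$ be the semigroup and the stationary distribution of the chain on $[0,m]$ obtained by suppressing the jump from $m$ to $m+1$. By Lemma \ref{l-mono}, $y\mapsto H'_y(m,B)$ is the distribution function of a positive measure $\sigma$. By Lemma \ref{l-res}, applied to both chains,
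\[
 \widehat\sigma=\frac{\Phi_B}G,\qquad R(m,B)=\widehat\sigma\left(1-\frac F{F+G}\right).
\]
Set $\alpha=\PP_0(X_s\in B,\tau_m>s)$, which is the same for both chains. The strong Markov property at $\tau_m$ gives
\begin{align*}
 w_v=H_s(0,B)-\pi(B)&=\alpha-\cT_s(\widehat\tau\,\widehat\sigma)+\cT_s\left(\widehat\tau\,\widehat\sigma\,\frac F{F+G}\right),\\
 H'_s(0,B)-\pi'(B)&=\alpha-\cT_s(\widehat\tau\,\widehat\sigma).
\end{align*}
The second quantity is nonnegative by Lemma \ref{l-mono}. Hence $0\le\cT_s(\widehat\tau\,\widehat\sigma)\le\alpha$.

Let $\kappa=J^*/\PP(\tau>s)$. As the tail of $\tau$ is log-concave, $J_{\tau,r}(u)/\PP(\tau>r)$ is nondecreasing in $r\in\mathbb R$. Together with Lemma \ref{l-ratio}, this shows that
\[
 \cT_r\left(\widehat\tau\,\frac F{F+G}\right)\le\max_{1/2\le u\le1}J_{\tau,r}(u)\le\kappa\,\PP(\tau>r),\quad\forall r\le s.
\]
For $r\le0$, the first inequality is just $\pi([m+1,n])\le1/2$. Putting $r=s-y$ and integrating against $\sigma(dy)$, we conclude that
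\[
 w_v\le\alpha+(\kappa-1)\cT_s(\widehat\tau\,\widehat\sigma)\le\max\{1,\kappa\}\,\alpha\le\max\{1,\kappa\}\,\PP(\tau>s).\qedhere
\]
\end{proof}

\subsection{An upper bound from any state}

The distance $d(x,s)$ need not be largest at an endpoint; see \cite[Section 1]{CS15}. Nevertheless, the interior states do not affect the optimal bound.

\begin{thm}[Upper bound]\label{t-upper}
For every irreducible birth and death chain, $d(st)\le U(s)$ for all $s\ge1$.
\end{thm}

\begin{proof}
Normalize $t=1$, so that the median $m$ satisfies (\ref{eq-hyp}). By Theorem \ref{t-end} and Theorem \ref{t-U}(1) in the appendix, both $d(0,s)$ and $\alpha=\PP(\tau>s)$ are at most $U(s)$. Note that $U(s)\le1/2$. By symmetry, it suffices to bound $d(x,s)$ for $x\le m$.

Suppose first that $h_s(x,0)\ge1$. Since $h_s(x,\cdot)$ is unimodal, the set where it is at least $1$ is an interval $[0,v]$. By Lemma \ref{l-mono},
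\[
 d(x,s)=H_s(x,[0,v])-\pi([0,v])\le H_s(0,[0,v])-\pi([0,v])\le d(0,s).
\]

Suppose now that $h_s(x,0)<1$. The function $y\mapsto h_y(x,x)$ is nonincreasing, so
\[
 1>h_s(0,x)=\EE_0[h_{s-\tau_x}(x,x);\tau_x\le s]\ge(1-\alpha)h_s(x,x).
\]
Thus $h_s(x,x)-1\le\alpha/(1-\alpha)\le2U(s)$. The spectral gap is at least $1$ by Lemma \ref{l-res}. The Cauchy--Schwarz inequality and the spectral decomposition then give
\[
 4d(x,s)^2\le h_{2s}(x,x)-1\le e^{-s}\big(h_s(x,x)-1\big)\le2U(s)^2.\qedhere
\]
\end{proof}

\subsection{A lower bound}

We begin with a sharp inequality for exponential sums.

\begin{lem}\label{l-tail}
If $S$ is an exponential sum with largest weight $z_1$, then
\[
 \PP(S>\EE S+z_1)\ge e^{-2}.
\]
\end{lem}

\begin{proof}
Evaluate the last identity of (\ref{eq-id}) at the mode. Since $f_{X+a_i\xi}\le\max f_X$, the mode of an exponential sum is at most its mean.

Assume that $z_1=1$, and regard $\PP(S>\EE S+1)$ as a function of the other weights $z_i\in[0,1]$. With $r=\EE S+1$, its derivative in $z_i>0$ is, by (\ref{eq-id}),
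\[
 f_{S+z_i\xi}(r)-f_S(r)=-z_if'_{S+z_i\xi}(r).
\]
This is nonnegative because $r\ge\EE(S+z_i\xi)$. The minimum is therefore reached when all the other weights vanish, and it equals $\PP(\xi>2)$.
\end{proof}

\begin{thm}[Lower bound]\label{t-lower}
For every irreducible birth and death chain, $d(st)\ge\frac12e^{-2s}$ for all $0\le s\le1$.
\end{thm}

\begin{proof}
By scaling and symmetry, assume that $t=\EE_0\tau_m=1$. Take $\mu=\pi$ and let $\beta=\pi([m,n])\ge1/2$. Regard $w_1,...,w_m$ as functions of $s$ and put $w_0=0$. The forward equation reads
\[
 \rho_i\,\frac{dw_i}{ds}=h_s(0,i)-h_s(0,i-1),\quad1\le i\le m,
\]
where $h_s(0,i)=1+(w_{i+1}-w_i)/\pi(i)$ for $i<m$. Since $h_s(0,\cdot)$ is nonincreasing, $h_s(0,m)\ge1-w_m/\beta$.

Consider the chain on $[0,m]$ with masses $\pi(0),...,\pi(m-1),\beta$ and resistances $\rho_1,...,\rho_m$, and mark its quantities with a tilde. The functions $\widetilde w_i$ have the same initial values as the $w_i$ and satisfy the same relations, with equality in the last one. The off-diagonal coefficients of this linear system are nonnegative, so $w_m\ge\widetilde w_m$.

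By Lemma \ref{l-rec}, $\widetilde R(0,m)=\beta\widehat S$, where the weights $z_1>\cdots>z_m$ of the exponential sum $S$ are the reciprocals of the nonzero eigenvalues of $-\widetilde L$. (This is the formula for separation used in \cite{DS06}.) Hence $d(s)\ge\beta\,\PP(S>s)$. On the other hand, $\widetilde R(0,m)=\widehat\tau\,\widetilde R(m,m)$. If $\widetilde\varphi_i$ are the corresponding orthonormal eigenfunctions, this means that
\[
 \widehat S=\widehat\tau\left(1+\sum_{i=1}^m\widetilde\varphi_i(m)^2\frac{z_i\lambda}{1+z_i\lambda}\right),\qquad
 \sum_{i=1}^m\widetilde\varphi_i(m)^2=\frac1\beta-1\le1.
\]
Differentiating at $\lambda=0$ gives $1=\EE\tau\le\EE S+z_1$. By Lemma \ref{l-tail}, $\PP(S>1)\ge e^{-2}$. The tail of $S$ is log-concave, so $\PP(S>s)\ge\PP(S>1)^s\ge e^{-2s}$ for $s\le1$.
\end{proof}

\subsection{Lazy chains}

For a finite irreducible reversible matrix $K$, set
\[
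 d^{\rm av}(k)=\max_x\big\|\tfrac12(K^k+K^{k+1})(x,\cdot)-\pi\big\|_{\TV}.
\]
This is nonincreasing in $k$. A theorem of Hermon and Peres \cite[Theorem 1.1, with $\alpha=1/4$]{HP17} implies that there is an absolute constant $A$ such that
\begin{equation}\label{eq-HP}
 d^{\rm av}(k)\le d^{(c)}_{\TV}(r)+Ar^{-1/4}\quad\text{for all integers $r\ge1$ and }k\ge r+Ar^{4/5}.
\end{equation}

\begin{prop}\label{p-lazy}
In the setting of Theorem \ref{t-lazy}, let $0<s<s'$. Then, as $j\ra\infty$,
\begin{align*}
 d^{(\delta)}_{j,\TV}\big(\lceil s't_j/(1-\delta)\rceil\big)&\le d^{(c)}_{j,\TV}(st_j)+o(1),\\
 d^{(c)}_{j,\TV}(s't_j)&\le d^{(\delta)}_{j,\TV}\big(\lfloor st_j/(1-\delta)\rfloor\big)+o(1).
\end{align*}
\end{prop}

\begin{proof}
We drop the index $j$. Let $k=\lceil s't/(1-\delta)\rceil$ and let $N$ be binomial with parameters $k$ and $1-\delta$, so that $K_\delta^k=\EE K^N$. The total variation distance between the laws of $N$ and $N+1$ is $\max_i\PP(N=i)$, which tends to $0$. Hence $d^{(\delta)}_{\TV}(k)\le\EE d^{\rm av}(N)+o(1)$. Since $N/t\ra s'$ in probability, the first inequality follows from (\ref{eq-HP}) with $r=\lceil st\rceil$.

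For the second, write $H_{s't}=\EE K_\delta^{N'}$, where $N'$ is Poisson with mean $s't/(1-\delta)$. It remains to note that $\PP(N'\ge st/(1-\delta))\ra1$.
\end{proof}

\section{Examples}\label{s-ex}

The three examples below show that Theorems \ref{t-upper} and \ref{t-lower} are sharp. In the last two, $S$ is an exponential sum with weights $a_1,...,a_N$ and mean $1$, and $\eta>0$ is a small parameter.

\begin{ex}[Two symmetric states]\label{ex-two}
If $n=1$ and $p_0=q_1=1$, then $t=1$ and $d(s)=\frac12e^{-2s}$.
\end{ex}

\begin{ex}[Drift towards one state]\label{ex-drift}
Let $n=N$, $p_{i-1}=1/a_i$ and $q_i=\eta$ for $1\le i\le N$. As $\eta\ra0$, the distribution $\pi$ concentrates at $N$ and the semigroup converges to that of a pure birth chain. Thus $t\ra1$ and $d(st)\ra\PP(S>s)$. For $N=1$, the limit is $e^{-s}$. For $a_i=1/N$ and $N\ra\infty$, the limit tends to $1$ if $s<1$ and to $0$ if $s>1$.
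\end{ex}

\begin{ex}[Drift towards two symmetric states]\label{ex-both}
Add to the previous example a state $N+1$, with $p_N=q_{N+1}=1$. Then $\pi(N)=\pi(N+1)\ra1/2$, the state $N$ is a median for small $\eta$, and $t\ra1$. In the limit, the chain started at $0$ reaches $N$ at time $S$ and then evolves as in Example \ref{ex-two}. Hence
\[
 d(st)\ge\pi(N+1)-H_{st}(0,N+1)\ra\tfrac12\PP(S+\xi/2>s).
\]
\end{ex}

\begin{proof}[Proof of Theorem \ref{t-profile}]
The supremum is given by Theorem \ref{t-upper}, Example \ref{ex-drift} and Example \ref{ex-both} with $S=S_a$. The infimum is given by Theorem \ref{t-lower} and Examples \ref{ex-two} and \ref{ex-drift}. The last assertion is Theorem \ref{t-U}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
By Theorem \ref{t-profile}, the supremum of $T^{(c)}_{\TV}(\epsilon)/t$ over all chains is $\inf\{s\ge1\,|\,U(s)\le\epsilon\}$. This equals $C(\epsilon)$ in each of the three ranges, because $U(1)\le1/2$ and $U(s)\ge e^{-s}$, with equality for $s\ge\log5$. If $0\le s<c(\epsilon)$, then $d(st)\ge\frac12e^{-2s}>\epsilon$, which proves the lower bound. Examples \ref{ex-two} and \ref{ex-drift} show that it is optimal.
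\end{proof}

\begin{proof}[Proof of Theorem \ref{t-lazy}]
For a stochastic matrix on $\{0,...,n\}$, one has $t\ge\max\{m,n-m\}\ge n/2$, which justifies the remark on the number of states. If $s>C(\epsilon)$, then $U(s)<\epsilon$ by Theorem \ref{t-U}(3). If $0<s<c(\epsilon)$, then $\frac12e^{-2s}>\epsilon$. The bounds now follow from Theorem \ref{t-profile} and Proposition \ref{p-lazy}.

For optimality, fix a generator $L$, with constant $t$ and distance $d$, and take $K_j=I+L/j$ for large $j$. Then $t_j=jt$ and $d^{(\delta)}_{j,\TV}(\lfloor st_j/(1-\delta)\rfloor)\ra d(st)$. By Theorem \ref{t-profile}, $L$ can be chosen so that $d(st)>\epsilon$ for any given $s<C(\epsilon)$, or so that $d(st)<\epsilon$ for any given $s>c(\epsilon)$.
\end{proof}

\begin{rem}\label{r-quarter}
Let $s=\log4$ and $\Gamma_6=\xi_1+\cdots+\xi_6$. A direct computation gives
\[
 \PP(S_{1/6}+\xi/2>s)=\PP(\Gamma_6>6s)+e^{-2s}(3/2)^6\,\PP(\Gamma_6\le4s).
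\]
The two terms exceed $0.163$ and $0.340$ respectively, so their sum exceeds $1/2$. Hence $C(1/4)>\log4$, and the threshold $1/5$ in Theorem \ref{t-main} cannot be replaced by $1/4$.
\end{rem}

\appendix

\section{Tails of exponential sums}

This appendix proves the properties of $U$ that were used above.

\begin{thm}\label{t-U}
Let $U$ be the function in \textnormal{(\ref{eq-U})}.
\begin{itemize}
\item[(1)] If $S$ is an exponential sum with $\EE S\le1$, then $J_{S,s}(u)\le U(s)$ for all $s\ge1$ and $u\in\{0\}\cup[1/2,1]$.
\item[(2)] $U(s)=e^{-s}$ for $s\ge\log5$.
\item[(3)] $U$ is strictly decreasing on $(1,\infty)$.
\end{itemize}
\end{thm}

Set $\Gamma_k=\xi_1+\cdots+\xi_k$, $Q_k(s)=\PP(\Gamma_k>ks)$ and
\[
 \gamma_k(s)=-Q_k'(s)=\frac{k^k}{(k-1)!}\,s^{k-1}e^{-ks}.
\]
We need two known results. The first is due to Abbe, Huang and Telatar \cite{AHT13}: for every exponential sum $S$ with $\EE S\le1$ and every $s>0$,
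\begin{equation}\label{eq-AHT}
 \PP(S>s)\le\sup_{k\ge1}Q_k(s).
\end{equation}
The second was stated by Ramanujan and proved by Szeg\H{o} \cite{S28} and Watson \cite{W29}: the number $\theta_k$ defined by $e^k/2=\sum_{j<k}k^j/j!+\theta_kk^k/k!$ lies in $[1/3,1/2]$. With the elementary bound $k!\le e\,k^{k+1/2}e^{-k}$, this gives
\begin{equation}\label{eq-Ram}
 Q_k(1)\le\frac12-\frac{\gamma_k(1)}{3k},\qquad\gamma_k(1)\ge\frac{\sqrt k}e.
\end{equation}

\begin{lem}\label{l-gamma}
For all $k\ge1$, one has $Q_k(1.07)\le2/5$ and
\[
 Q_k(s)\le\max\{e^{-s},\tfrac12e^{2-2s}\},\quad\forall s\ge1.
\]
\end{lem}

\begin{proof}
Let $y=0.07\min\{1,\sqrt{20/k}\}$. For $0\le x\le y$,
\[
 \gamma_k(1+x)/\gamma_k(1)\ge e^{-x-kx^2/2}\ge e^{-0.119}>0.88.
\]
By (\ref{eq-Ram}),
\[
 \frac12-Q_k(1.07)\ge\frac1e\left(\frac1{3\sqrt k}+0.88\,y\sqrt k\right).
\]
For $k\le20$, the right side is at least $(2/e)\sqrt{0.0616/3}>0.1$, by the inequality between arithmetic and geometric means. For $k>20$, it is at least $0.0616\sqrt{20}/e>0.1$. This proves the first claim.

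The second claim is trivial for $k=1$. For $k=2$, we have $Q_2(s)=(1+2s)e^{-2s}$, and $1+2s$ is at most $e^2/2$ for $s\le1.3$ and at most $e^s$ for $s\ge1.3$.

For $k\ge3$, the function $e^{2s-2}Q_k(s)$ is less than $1/2$ at $s=1$ and tends to $0$ at infinity. At a critical point, $Q_k(s)=\gamma_k(s)/2$. It thus suffices to check that $e^{2s-2}\gamma_k(s)\le1$ at every critical point $s>1$. For $k=3$ and $k=4$, the maxima of $e^{2s-2}\gamma_k(s)$ are $54e^{-4}<1$ and $144e^{-5}<1$. For larger $k$, note that
\[
 \frac{Q_k(s)}{\gamma_k(s)}=\int_0^\infty(1+x/s)^{k-1}e^{-kx}\,dx
\]
decreases in both $k$ and $s\ge1$. It is less than $0.47$ at $(k,s)=(6,1)$, so there is no critical point for $k\ge6$. It is less than $0.48$ at $(k,s)=(5,1.05)$, so for $k=5$ a critical point satisfies $s<1.05$ and $e^{2s-2}\gamma_5(s)\le e^{0.1}\gamma_5(1)<0.98$.
\end{proof}

The next lemma adapts the first part of the proof of (\ref{eq-AHT}) in \cite{AHT13}.

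\begin{lem}\label{l-Sa}
If $S$ is an exponential sum with mean $1$ and $s>0$, then $\PP(S+\xi/2>s)\le\PP(S_a+\xi/2>s)$ for some $a\in(0,1]$.
\end{lem}

\begin{proof}
We may assume that the weights of $S$ maximize $\PP(X>s)$, where $X=S+\xi/2$, among all nonnegative vectors of the same length with sum $1$. Replace two positive weights $a,b$ by two weights with sum $a+b$ and product $ab-\theta$. This is possible for small $\theta\ge0$ and, if $a\ne b$, also for small $\theta<0$. The derivative of $\widehat X$ at $\theta=0$ is $\lambda^2\widehat X/((1+a\lambda)(1+b\lambda))$, so that of $\PP(X>s)$ is $-f'_{X+a\xi'+b\xi''}(s)$. Therefore $f'_{X+a\xi'+b\xi''}(s)\ge0$, with equality if $a\ne b$.

Suppose that $S$ has three weights $a>b\ge e_0>0$. Let $\varphi$ be the density of $X+a\xi'+b\xi''$, and let $g$ be the convolution of $\varphi$ with the exponential density of mean $e_0$. By (\ref{eq-id}), the conditions for the pairs $(a,b)$ and $(b,e_0)$ read
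\[
 \varphi'(s)=g'(s)+e_0g''(s)=0,\qquad g'(s)+ag''(s)\ge0.
\]
They imply $g''(s)\ge0$ and $g'(s)\le0$. But the log-concave density $\varphi$ is maximal at $s$, so $e_0g'(s)=\varphi(s)-g(s)>0$, a contradiction. Thus all positive weights but at most one are equal to the largest weight $a$, which means that $S$ has the law of $S_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-U}]
After adding an independent exponential variable to $S$ if necessary, we may assume that $\EE S=1$.

{\bf Step 1: $u=0$ and $u=1/2$.} Since $S_a\ra1$ in probability as $a\ra0$, one has $U(s)\ge\frac12e^{2-2s}$. The case $u=0$ of (1) then follows from (\ref{eq-AHT}) and Lemma \ref{l-gamma}. The case $u=1/2$ is Lemma \ref{l-Sa}.

{\bf Step 2: $1\le s\le\log5$.} Let $J=J_{S,s}$. As $J(1)=0$, the maximum of $J$ on $[1/2,1]$ is attained at $1/2$ or at a critical point $u\in(1/2,1)$. We show that $J(u)\le e^{-s}$ in the second case. By (\ref{eq-id}),
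\[
 uJ'(u)=(1-u)\PP(S+u\Gamma_2>s)-\PP(S+u\xi>s).
\]
At a critical point, this gives $J(u)=(1-u)^2\PP(S+u\Gamma_2>s)$.

On $[0,3.25]$, the function $(1+z)e^{-z}+z/4$ has one interior local maximum, near $z=0.36$, and is everywhere less than $1.04$. Hence $\PP(\Gamma_2>z)\le17/16-z/4$ for all real $z\le3.25$. We apply this to $z=(s-S)/u\le2\log5$ and take expectations to obtain
\[
 J(u)\le(1-u)^2\left(\frac{17}{16}-\frac{s-1}{4u}\right)\le\frac{17}{64}-\frac{s-1}8.
\]
The second inequality holds because the logarithmic derivative of the middle term in $u\in[1/2,1)$ is at most $-4+0.61/0.75<0$. The right side is less than $1/5$ at $s=\log5$ and has slope $-1/8$, whereas $e^{-s}$ has slope at most $-1/5$ for $s\le\log5$. So $J(u)\le e^{-s}$, and (1) holds for $s\le\log5$.

{\bf Step 3: $s\ge s_0:=\log5$.} The exponential sum $\frac23(S+\xi/2)$ has mean $1$, and $\frac23s_0>1.07$. By (\ref{eq-AHT}) and Lemma \ref{l-gamma}, $J_{S,s_0}(1/2)\le1/5$. With Step 2, this gives $J_{S,s_0}(u)\le e^{-s_0}$ for all $u\in[1/2,1]$. The same two results give $\PP(S>r)\le e^{-r}$ for $r\ge s_0$, since $s_0>2-\log2$. Consequently, for $s\ge s_0$ and $u\in[1/2,1]$,
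\begin{align*}
 J_{S,s}(u)&=e^{-(s-s_0)/u}J_{S,s_0}(u)+\frac{1-u}u\int_{s_0}^se^{-(s-r)/u}\,\PP(S>r)\,dr\\
 &\le e^{-(s-s_0)/u}e^{-s_0}+\frac{1-u}u\int_{s_0}^se^{-(s-r)/u}e^{-r}\,dr=e^{-s}.
\end{align*}
This completes the proof of (1) and, with $S=S_a$ and $u=1/2$, proves (2).

{\bf Step 4: monotonicity.} By (\ref{eq-AHT}) and (\ref{eq-Ram}), $\PP(S_a\le1)\ge1/2$. Hence, for $s>1$, we have $\PP(S_a+\xi/2\le s)\ge\frac12(1-e^{2-2s})$ for all $a$, and so $2U(s)<1$. For $s'>s$, log-concavity of the tails gives $2U(s')\le(2U(s))^{s'/s}<2U(s)$. This proves (3).
\end{proof}

\end{document}
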